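\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{THE EXACT RANGE OF MANIPULATION IN THE QUATERNION MODEL OF CONSCIOUSNESS}

\bigskip

The states that a real external input can approximately produce in Novikov's
quaternion model of the cortex are determined for every time. At strong
relaxation, no uniform or plane excitation can sustain a weak imaginary
field. Two-dimensional excitation, at any relaxation, can turn the same field
into any pattern compatible with the finite speed of signals.

\bigskip

In papers [1,2] Novikov represented automatic and conscious processes in the
brain by the real and imaginary parts of a quaternion field
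$q=\alpha+i_p\psi_p$. The three components of $\psi$ stand for sensations,
emotions and reflections. In [3] he added an electromagnetic (EM) excitation
and concluded from the form of the uniform equations that a nonzero $\psi$
can be manipulated; see also [4]. These papers do not say which states can be
produced, or how soon. In this letter both questions are answered for the
spatially nonuniform model.

The model equation, (7) of [3] with the firing rate $\tanh$, is
\begin{equation}
q_{tt}+(k+m)q_t+(km-v^2\Delta)q=(m+\partial_t)\tanh(q+\sigma)+\phi_t .
\label{model}
\end{equation}
Here $k,m>0$, and the sensory input $\sigma$ and the EM excitation $\phi$ are
real. We take the cortex to be a flat two-dimensional torus $\T$ and measure
length so that $v=1$. Equation (\ref{model}) is equivalent to
\begin{equation}
q_t+kq=\tanh(q+\sigma)+\phi+\chi,\qquad \chi_t+m\chi=\Delta q-m\phi ,
\label{first}
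\end{equation}
where $\chi=\beta+i_pw_p$. The state is $(q,\chi)$. The initial state is
smooth, with real part $\alpha_0,\beta_0$ and imaginary part $\psi_0,w_0$. We
consider smooth inputs for which the solution remains smooth.

Put $u=\alpha+\sigma$, $r=|\psi|$ and $w=e^{-mt}w_0+\nabla\cdot P$, with
$P(0)=0$. The imaginary part of (\ref{first}) becomes
\begin{equation}
\cL(\psi,P):=(\psi_t+k\psi-\nabla\cdot P,\;P_t+mP-\nabla\psi)
=(e^{-mt}w_0+g\psi,\;0),
\label{imag}
\end{equation}
\begin{equation}
g=\frac{\sin 2r}{r(\cosh 2u+\cos 2r)} .
\label{gain}
\end{equation}
Thus the inputs reach all three components of $\psi$ through a single scalar
gain $g$. This gain lies between $0$ and $\tau(r):=\tan r/r$. The solution of
(\ref{imag}) with $g=0$ is denoted by $(\psi^{\rm f},P^{\rm f})$. Norms
without a subscript are those of $L^2(\T)$.

We begin with uniform and plane excitations, for which manipulation can fail.

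\head{Proposition.} \emph{Let $k>1$, and let $r_*\in(0,\pi/2)$ solve
$\tan r_*=kr_*$. Suppose that $w_0=0$, that $r_0=\max|\psi_0|<r_*$, and that
the data and inputs depend on at most one space coordinate $x_1$. Then,
whatever the inputs, $|\psi|\le r_0e^{-ct}$ with $c=\min(k-\tau(r_0),m)>0$.}

\medskip
\emph{Proof.} The vectors $U_\pm=\psi\pm P_1$ satisfy
\[
(\partial_t\mp\partial_1)U_\pm=\tfrac12(g-k-m)U_\pm+\tfrac12(g-k+m)U_\mp .
\]
Let $H(t)=\max_{x,\pm}|U_\pm|$, so that $|\psi|\le H$ and $H(0)=r_0$. While
$H<\pi/2$ we have $g\le\tau(H)$, and the upper derivative of $H$ is at most
$\max(\tau(H)-k,-m)H$. Since $\tau$ increases on $[0,\pi/2)$, the claim
follows. $\square$

\medskip
For general excitations, define the subspace of $\R^3$
\[
W(t,x)=\operatorname{span}\{\psi_0(y),\,w_0(y):\ \operatorname{dist}(x,y)<t\}.
\]
Let $W$ be the span of all values of $\psi_0$ and $w_0$, and let
\[
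T_0=\inf\{t>0:\ W(t,x)=W\text{ for all }x\}\le\operatorname{diam}\T .
\]

\head{Theorem.} \emph{Let $k,m>0$ and $\max|\psi_0|<\pi/2$. Let one of
$\sigma,\phi$ be any given smooth function, and let the other be the
control.}

\emph{(a) For every $T>0$, the $L^2$ closure of the set of reachable fields
$\psi(T,\cdot)$ is exactly}
\[
\{\psi^*\in L^2(\T;\R^3):\ \psi^*(x)\in W(T,x)\ \text{for almost every }x\}.
\]

\emph{(b) If $T_0<T_1<T$, then for every continuous history
$\psi^*:[T_1,T]\to L^2(\T;W)$ and every $\varepsilon>0$, some control gives
$\|\psi(t)-\psi^*(t)\|<\varepsilon$ on all of $[T_1,T]$. This is false if
$T_1<T_0$.}

\emph{(c) If $T>T_0$, the closure of the set of reachable pairs
$(\psi(T),w(T))$ in $L^2\times H^{-1}$ consists of all $W$-valued pairs with
$\int w=e^{-mT}\int w_0$.}

\medskip
Three conclusions follow. Firstly, the threshold $r_*$ disappears in two
dimensions. Even a uniform and arbitrarily weak $\psi_0\neq0$ can be
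amplified, reversed or shaped into any pattern parallel to $\psi_0$, in any
positive time. Secondly, if the data span $\R^3$, then after the time $T_0$
the EM excitation alone can prescribe all three components independently.
Thirdly, the only obstruction to reaching a field is that a direction of
$\R^3$ cannot appear at a point before a signal has brought it there.

Control of real neural fields by additive inputs is studied in [5,6]. Here
no input enters the equation for $\psi$ additively. The closest result that
we know is due to Beauchard, Perrin and Pozzoli [7]. They control a scalar
Klein--Gordon equation on a torus by finitely many multiplicative potentials
of unrestricted size and sign. In dimensions one and two, for
$H^1\times H^1$ data, they show that the minimal time of approximate control
is the radius of the largest ball on which the data vanish. Our $T_0$ is the
vector analogue of that radius. Our control is an arbitrary function of $t$
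and $x$, but it must steer three fields at once, and for weak fields its gain
is confined essentially to $(0,1]$. The Proposition shows that this
restriction matters.

The proof combines known ideas: nonlinear geometric optics with many phases
[8], Gaussian sums of plane waves [9], averaging of a nonlinearity by a dither
signal [10,11], and control around an auxiliary trajectory, as in Coron's
return method [12]. We excite a weak sea of short waves with nearly Gaussian
statistics. Its rare peaks reach the poles of $\tanh$. Since $\tan$ is not
integrable there, these peaks can exert an arbitrarily large mean force.

We first introduce the averaged system. Fix unit vectors
$\omega_1,\dots,\omega_M\in\R^2$, and put
$D_j=2(\partial_t+\omega_j\cdot\nabla)+k+m$. The unknowns are a mean field
$(a_0,\bar P)$ and wave amplitudes $a_1,\dots,a_M$ with values in $\R^3$. Let
$A=(a_0,a_1,\dots,a_M)$ be the matrix with these columns. For a smooth
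symmetric $(M+1)\times(M+1)$ matrix $\Gamma(t,x)$, consider
\begin{equation}
\begin{gathered}
\cL(a_0,\bar P)=(e^{-mt}w_0+f_0,\;0),\qquad D_ja_j=f_j\quad(j\ge1),\\
f=(f_0,\dots,f_M)=A\Gamma .
\end{gathered}
\label{avg}
\end{equation}
Initially $a_0=\psi_0$, and all other unknowns vanish.

The components of (\ref{imag}) or (\ref{avg}) along a fixed vector of $\R^3$
form a linear symmetric hyperbolic system with speeds at most $1$. The energy
inequality in a backward light cone therefore gives, for $t>0$,
\begin{equation}
\psi(t,x),\quad \psi^{\rm f}(t,x),\quad a_j(t,x)\ \in\ W(t,x)\qquad(j\ge0).
\label{cone}
\end{equation}

Let $X$ be a standard Gaussian vector in $\R^M$. Put $\hat X=(1,X)^\top$ and
$\Psi=A\hat X$. We call a function $\gamma\in C_c^\infty(\R^M)$
\emph{allowed} for a matrix $A$ if, on the support of $\gamma$,
\begin{equation}
|\Psi|\notin\{\pi/2,\ \pi,\ 3\pi/2,\dots\}
\quad\text{and}\quad 0\le\gamma/\tau(|\Psi|)<1 .
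\label{allowed}
\end{equation}
The allowed functions form a convex set containing $0$. Each of them remains
allowed when $A$ is slightly changed. We call $\Gamma(t,x)$
\emph{admissible} if
\[
\Gamma=\E[\gamma\hat X\hat X^\top]
\]
for a smooth $\gamma(t,x,X)$ whose support in $[0,T]\times\T\times\R^M$ is
compact and satisfies (\ref{allowed}), with $A(t,x)$ the solution of
(\ref{avg}).

\head{Lemma 1.} \emph{If $a_j\ne0$ for some $j\ge1$, then every symmetric
matrix equals $\E[\gamma\hat X\hat X^\top]$ for some $\gamma$ allowed for
$A$.}

\medskip
\emph{Proof.} The matrices of this form make up a convex set. If it is not
the whole space, it lies in a half-space. Then there is a nonzero polynomial
$Q(X)$ of degree at most two such that $\E[\gamma Q]$ is bounded above over
all allowed $\gamma$.

Take a line parallel to the $X_j$ axis on which $Q$ does not vanish
identically. Along it, $|\Psi|$ crosses infinitely many odd multiples of
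$\pi/2$ transversally, while $Q$ has at most two zeros. Choose a crossing
$X^*$ with $Q(X^*)\neq0$. Near $X^*$, the function $\tau(|\Psi|)$ has
opposite signs on the two sides of the surface $|\Psi|=|\Psi(X^*)|$, and it is
not integrable on either side. On one side $\tau Q>0$. Take
$\gamma=\frac12\tau\vartheta$, where the smooth cutoffs $\vartheta$ increase
to the indicator of a small open half-neighborhood on that side. These
$\gamma$ are allowed, and $\E[\gamma Q]\to\infty$, a contradiction. $\square$

\medskip
The choice in Lemma 1 can be made smooth in $(t,x)$. At a point where some
wave amplitude is nonzero, enclose $\Gamma$ in the interior of a simplex and
realize each vertex by Lemma 1. Barycentric coordinates then give a smooth
allowed $\gamma$ nearby. A partition of unity joins these local choices, by
convexity. We obtain the following criterion.

\medskip
\noindent$(*)$ \emph{Let $\Gamma=\Gamma_1+\Gamma_2$. Suppose that $\Gamma_1$
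comes from a smooth, compactly supported $\gamma_1$ that satisfies
(\ref{allowed}) and is supported in $t<\delta$. Suppose that $\Gamma_2$ is
supported in the set where $t>\delta$ and $(a_1,\dots,a_M)\neq0$. Then
$\Gamma$ is admissible.}

\medskip
The next step returns from the averaged system to the true one. It is here
that two space dimensions are needed.

\head{Lemma 2.} \emph{If $\Gamma$ is admissible and $\varepsilon>0$, there is
a control in the sense of the Theorem such that, for $0\le t\le T$,}
\begin{equation}
\|(\psi-a_0,\,P-\bar P)(t)\|\le
\Big(2\sum_{j\ge1}\|a_j(t)\|^2\Big)^{1/2}+\varepsilon .
\label{approx}
\end{equation}

\emph{Proof.} We first construct $u$, and then the input that produces it.
With $z=1/(\cosh2u-1)$, the nonlinear term in (\ref{imag}) is
\[
N(z,\psi)=\frac{z\sin2r}{1+2z\cos^2r}\,\frac{\psi}{r}.
\]
For $z$ in a bounded subset of $[0,\infty)$, the function $N$ and all its
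derivatives are bounded. Put $\Phi(t,x,X)=\gamma\Psi$. On the support of
$\gamma$ define
\[
Z(t,x,X)=\frac{c}{2(1-c)\cos^2|\Psi|},\qquad c=\frac{\gamma}{\tau(|\Psi|)},
\]
and put $Z=0$ elsewhere. By (\ref{allowed}), $Z$ is smooth, bounded and
nonnegative. Substitution gives $N(Z,\Psi)=\Phi$. By (\ref{avg}) and Gaussian
integration by parts,
\begin{equation}
\E\,\Phi=f_0,\qquad \E\,\partial_{X_j}\Phi=\E[X_j\Phi]=f_j .
\label{moments}
\end{equation}

For each $j$, take $n$ vectors $\xi_{jl}$ of the dual lattice of $\T$ whose
directions $\nu_{jl}$ are within $1/n$ of $\omega_j$. For a large integer
$\lambda$, put
\[
\theta_{jl}=\lambda(\xi_{jl}\cdot x-|\xi_{jl}|t),\qquad
X_j=\sqrt{2/n}\,\sum_{l=1}^n\cos\theta_{jl},
\]
\[
\psi^\circ=a_0+\sum_{j\ge1}a_jX_j,\qquad
P^\circ=\bar P-\sqrt{2/n}\,\sum_{j,l}\nu_{jl}\otimes a_j\cos\theta_{jl}.
\]
In the residual $R=\cL(\psi^\circ,P^\circ)-(e^{-mt}w_0+\Phi,0)$ the terms of
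order $\lambda$ cancel, leaving
\begin{multline*}
R=(f_0-\Phi,0)+\sqrt{2/n}\,\sum_{j,l}\cos\theta_{jl}\\
\times\big((\partial_t+k+\nu_{jl}\cdot\nabla)a_j,\;
-\nu_{jl}\otimes(\partial_t+m)a_j-\nabla a_j\big).
\end{multline*}
Let $\mathcal S(t)$ be the contraction semigroup of $\cL$ in $L^2$. We claim
that
\begin{equation}
\sup_{t\le T}\Big\|\int_0^t\mathcal S(t-s)R(s)\,ds\Big\|
\label{duh}
\end{equation}
can be made arbitrarily small.

Regard $R$ as a periodic function of independent phases $\theta_{jl}$. Write
$\langle\cdot\rangle$ for the average over all phases, and
$\langle\cdot\rangle_{jl}$ for the average over all except $\theta_{jl}$. As
$n\to\infty$, the law of $X$ tends to the standard Gaussian law. The
functions $\Phi(t,x,\cdot)$ and their derivatives form compact families in
the uniform norm. Hence, by (\ref{moments}),
$\langle R\rangle=(f_0-\langle\Phi\rangle,0)\to0$ uniformly in $(t,x)$.

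Let $X'$ be $X$ with the term containing $\theta_{jl}$ removed. Its law also
tends to the Gaussian law. Taylor's formula and (\ref{moments}) give,
uniformly,
\begin{align*}
\langle\Phi\rangle_{jl}-\langle\Phi\rangle
&=\sqrt{2/n}\,\cos\theta_{jl}\,\langle\partial_{X_j}\Phi(X')\rangle+O(1/n)\\
&=\sqrt{2/n}\,\cos\theta_{jl}\,f_j+o(n^{-1/2}).
\end{align*}
The contraction of $\langle R\rangle_{jl}-\langle R\rangle$ with the vector
$(1,-\nu_{jl})$ is therefore
\begin{equation}
R_{jl}=\sqrt{2/n}\,\cos\theta_{jl}
\big[D_ja_j+2(\nu_{jl}-\omega_j)\cdot\nabla a_j-f_j\big]+o(n^{-1/2})
=o(n^{-1/2}).
\label{res}
\end{equation}
Fix $n$ so large that $\sup|\langle R\rangle|^2+\sum_{j,l}\sup|R_{jl}|^2$ is
as small as required. Next truncate the Fourier series
$R=\sum_\mu R_\mu(t,x)e^{i\mu\cdot\theta}$, with an error that is as small as
required in the uniform norm. Only $\Phi$ contributes to the tail, so the
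truncation does not depend on the $\xi_{jl}$ or on $\lambda$.

For each of the three components, the principal symbol of $\cL$ at the
frequency $(\varpi,\xi)=\sum\mu_{jl}(-|\xi_{jl}|,\xi_{jl})$ is $i$ times a
real symmetric matrix with determinant $\varpi(\varpi^2-|\xi|^2)$. Suppose
that $\mu$ has at least two nonzero entries. This determinant is then a real
analytic function of the $\xi_{jl}$ on the connected set
$(\R^2\setminus0)^{Mn}$, and it is not identically zero. To see this, let all
the vectors tend to zero except two nonparallel ones with nonzero entries of
$\mu$, chosen so that $\varpi\neq0$.

We may therefore choose the $\xi_{jl}$, with the required directions, to be
pairwise nonparallel and to make all these determinants nonzero for the
finitely many retained $\mu$. These conditions define an open dense set that
is invariant under dilation, so lattice vectors can be used.

If $\mu$ has a single nonzero entry $\mu_{jl}$, the kernel of the symbol is
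spanned by $(1,-\nu_{jl})$, and its range is the orthogonal complement. Any
term whose coefficient lies in the range can be written as
$\cL(\lambda^{-1}Be^{i\mu\cdot\theta})+O(\lambda^{-1})$ with $B$ smooth. It
contributes $O(\lambda^{-1})$ to (\ref{duh}). There remain $\langle R\rangle$
and the retained harmonics of the $R_{jl}$. They have distinct spatial
frequencies, so they become orthogonal as $\lambda\to\infty$, uniformly in
$t$. By Bessel's inequality and the choice of $n$, their sum is small in
$L^2$. This proves the claim.

Now define $u>0$ by
\[
\frac{1}{\cosh2u-1}=Z(t,x,X(t,x))+\kappa,\qquad 0<\kappa\le1 .
\]
For this $u$, equation (\ref{imag}) has a global smooth solution. Indeed, the
bounds on $N$ give the $H^1$ estimate, the inequality
$\|\nabla\psi\|_{L^4}^2\le C\|\psi\|_{H^1}\|\psi\|_{H^2}$ gives the $H^2$
estimate, and the higher ones follow as usual.

The Lipschitz constant of $N$ here depends only on $\max Z$, and not on $n$,
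$\xi_{jl}$, $\lambda$ or $\kappa$. The pairs $(\psi,P)$ and
$(\psi^\circ,P^\circ)$ agree at $t=0$. By Gronwall's inequality, their
distance in $L^2$ is at most a fixed constant times the sum of $\kappa$ and
(\ref{duh}). Also,
\[
\|(\psi^\circ-a_0,\,P^\circ-\bar P)\|^2\to2\sum_{j\ge1}\|a_j\|^2
\qquad(\lambda\to\infty),
\]
uniformly in $t$. This gives (\ref{approx}).

It remains to produce $u$ by a single input. The function
$F=\operatorname{Re}\tanh(u+i_p\psi_p)$ is now known and smooth. The real
part of (\ref{first}) reads
\[
\alpha_t+k\alpha=F+\phi+\beta,\qquad \beta_t+m\beta=\Delta\alpha-m\phi .
\]
If $\phi$ is given, solve this linear system and put $\sigma=u-\alpha$. If
$\sigma$ is given, put $\alpha=u-\sigma$ and $b=\alpha_t+k\alpha-F$. Then
integrate $\beta_t=\Delta\alpha-mb$ from $\beta_0$, and put $\phi=b-\beta$.

The second case requires $u(0)=\alpha_0+\sigma(0)$. To arrange this, first
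add $(\alpha_0+\sigma(0)-u(0))\vartheta(t/t_*)$ to $u$, where $\vartheta$ is
smooth, $\vartheta(0)=1$, and $\vartheta=0$ on $[1,\infty)$. The spatial
derivatives of the new $u$ are bounded uniformly in $t_*$. Local existence in
$H^2$ keeps $\max|\psi|$ away from $\pi/2$ on a time interval independent of
$t_*$, so no pole is met. The solution changes by $O(t_*)$ in $L^2$ up to
time $t_*$, and hence, by the Lipschitz bound, on all of $[0,T]$. Take $t_*$
small. $\square$

\medskip
We now create weak waves that carry every available direction of $\R^3$. Let
$0<T_1<T$. Let $S_i$ be finitely many disjoint closed discs, or the single
set $\T$. Suppose that $W(t,x)$ equals a fixed subspace $V_i$ on each set
$K_i=[T_1,T]\times S_i$.

\head{Lemma 3.} \emph{There are directions $\omega_j$ such that, for every
small $\eta>0$, some $\Gamma$ satisfying $(*)$ with $\delta<T_1$ has the
following properties. Uniformly on $[0,T]\times\T$,
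$(a_0,\bar P)=(\psi^{\rm f},P^{\rm f})+O(\eta)$ and $a_j=O(\eta)$ for
$j\ge1$. At each point of $K_i$, the vectors $a_1,\dots,a_M$ span $V_i$. Any
prescribed number of reserve amplitudes, with a common direction $\omega$ and
identically zero, may be included.}

\medskip
\emph{Proof.} Choose $\delta<T_1/2$ such that $|\psi^{\rm f}|<\pi/2$ for
$t\le\delta$. Fix $(t,x)\in K_i$. Consider the values $\psi^{\rm f}(s,y)$
with $0<s<\delta$ and $\operatorname{dist}(x,y)<t-s$. They lie in $V_i$ by
(\ref{cone}), and they span it. Indeed, a vector orthogonal to all of them is
orthogonal to $\psi_0$ and to $\psi^{\rm f}_t(0)=w_0-k\psi_0$ on the disc of
radius $t$ about $x$. Select a basis from these values.

For each selected point $(s,y)$, lift to the plane and write
\[
x-y=\tfrac12(t-s)(\omega_j+\omega_{j'})
\]
with unit vectors $\omega_j,\omega_{j'}$. This gives a path of two light
rays from $(s,y)$ to $(t,x)$, with a corner at time $(t+s)/2>\delta$.
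Introduce a primary amplitude $j$ and a secondary amplitude $j'$ with these
directions. Let $\rho_j\ge0$ be a smooth bump positive at $(s,y)$ and
supported in times $(0,\delta)$. Let $\rho_{j'}\ge0$ be a smooth bump positive
at the corner and supported in times greater than $\delta$. With zero initial
data, solve
\[
D_jb_j=\rho_j\psi^{\rm f},\qquad D_{j'}b_{j'}=\rho_{j'}b_j .
\]
These solutions are integrals along rays with nonnegative weights. Take the
support of $\rho_j$ small, and then that of $\rho_{j'}$. Then $b_j\ne0$ on
the support of $\rho_{j'}$, and the direction of $b_{j'}(t,x)$ is as close as
we wish to that of $\psi^{\rm f}(s,y)$. The resulting $\dim V_i$ vectors
$b_{j'}$ are thus independent on a compact neighborhood of $(t,x)$. Finitely
many such neighborhoods cover all the $K_i$. Together with the reserve
amplitudes, this fixes $M$.

Let $\varrho(X)\ge0$ be a nonzero smooth radial function supported in the
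unit ball, and put $c=\E[\varrho X_1^2]>0$. Let $J_{ab}$ be the matrix with
ones in positions $(a,b)$ and $(b,a)$ and zeros elsewhere. Summing over the
primary indices, put
\[
\gamma_1=\eta\,\varrho(X)\sum_j\rho_j(1+X_j),\qquad
\Gamma_2=\eta\sum_j\rho_{j'}J_{jj'} .
\]
By parity,
\[
\Gamma_1=\E[\gamma_1\hat X\hat X^\top]
=\eta\sum_j\rho_j\big[\operatorname{diag}(\E\varrho,c,\dots,c)+cJ_{0j}\big].
\]
With $\Gamma=\Gamma_1+\Gamma_2$, system (\ref{avg}) is linear, and its
solution depends smoothly on $\eta$. The reserve amplitudes vanish.
Expansion in $\eta$ gives, uniformly,
\[
(a_0,\bar P)=(\psi^{\rm f},P^{\rm f})+O(\eta),\quad
a_j=c\eta b_j+O(\eta^2),\quad a_{j'}=c\eta^2b_{j'}+O(\eta^3).
\]
For small $\eta$, the secondary amplitudes have rank at least $\dim V_i$ on
$K_i$. By (\ref{cone}) they span $V_i$. On the support of $\gamma_1$ we have
$|\Psi|<\pi/2$ and $0\le\gamma_1<1\le\tau(|\Psi|)$. On the support of
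$\rho_{j'}$ we have $a_j\neq0$. Thus $(*)$ holds. $\square$

\medskip
These waves allow us to move the mean field at will. One constraint remains:
$fA^\top=A\Gamma A^\top$ must be symmetric. This expresses the fact that the
force $g\psi$ exerts no torque about the origin of $\R^3$. We let the reserve
amplitudes absorb the torque by rotating.

\head{Lemma 4.} \emph{Let $h(t,x)$ be smooth, supported in
$(T_1,T]\times\bigcup_i\operatorname{int}S_i$, and $V_i$-valued on $K_i$. Put
$P^h=\int_0^te^{-m(t-s)}\nabla h(s)\,ds$. Then suitable controls make
$(\psi,P)$ arbitrarily close in $C([0,T];L^2)$ to
$(\psi^{\rm f}+h,\,P^{\rm f}+P^h)$.}

\medskip
\emph{Proof.} Discard any $i$ with $V_i=0$. Take the solution $A$ of Lemma 3,
with $\dim V_i$ reserve amplitudes for each $i$. We construct a new solution
$\tilde A$ with forcing $\tilde f$. The primary and secondary amplitudes, and
their forcings, are left unchanged. The mean field is replaced by
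$(a_0+h,\bar P+P^h)$, which requires
\[
\tilde f_0=f_0+h_t+kh-\nabla\cdot P^h .
\]
Choose a smooth $\zeta_i$ supported in $(T_1,T]\times\operatorname{int}S_i$
and equal to $1$ wherever $h$ or $\nabla\cdot P^h$ is nonzero in $K_i$. Let
$\Pi_i$ be the orthogonal projection on $V_i$. Define
\[
Y_i=\tilde f_0\tilde a_0^\top-f_0a_0^\top\ \text{ on }K_i,\qquad
Y_i=0\ \text{ elsewhere}.
\]
Then $Y_i$ is smooth and $\zeta_i^2Y_i=Y_i$. By (\ref{cone}),
$Y_i=\Pi_iY_i\Pi_i$. Solve along the rays
\[
2(\partial_t+\omega\cdot\nabla)O_i=\Omega_iO_i,\qquad O_i(0)=I,\qquad
\Omega_i=\frac{Y_i^\top-Y_i}{2\eta^2}.
\]
The matrix $O_i$ is orthogonal and preserves $V_i$. Let the columns of a
constant matrix $B_i$ be an orthonormal basis of $V_i$. As the $i$th group of
reserve amplitudes take the columns of
\[
C_i=\eta\,\zeta_iO_iB_i .
\]
Their forcing is $DC_i$, where $D=2(\partial_t+\omega\cdot\nabla)+k+m$, and
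\[
(DC_i)C_i^\top=\eta^2\zeta_i(D\zeta_i)\Pi_i+\tfrac12(Y_i^\top-Y_i).
\]
Consequently
\[
\tilde f\tilde A^\top=A\Gamma A^\top+\sum_i\big[Y_i+(DC_i)C_i^\top\big]
\]
is symmetric.

Put $G=\tilde f-\tilde A\Gamma$. It is supported in the union of the supports
of the $\zeta_i$, and $G\tilde A^\top$ is symmetric. On $K_i$ the columns of
$G$ lie in $V_i$, and the range of $\tilde A$ is exactly $V_i$. The
Moore--Penrose inverse $\Lambda$ of $\tilde A$ is therefore smooth on $K_i$,
with $\tilde A\Lambda=\Pi_i$. Define
\[
\Gamma'=\Lambda G+G^\top\Lambda^\top-\Lambda G\tilde A^\top\Lambda^\top
\]
on the $K_i$, and $\Gamma'=0$ elsewhere. This matrix is smooth and symmetric,
and
\[
\tilde A\Gamma'=G+(\tilde AG^\top-G\tilde A^\top)\Lambda^\top=G .
\]
Hence $\tilde A$ solves (\ref{avg}) with the matrix $\Gamma+\Gamma'$. Nothing
has changed for $t\le\delta$. On the supports of $\Gamma_2$ and $\Gamma'$,
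some primary or secondary amplitude is nonzero. By $(*)$, $\Gamma+\Gamma'$ is
admissible. All wave amplitudes are $O(\eta)$, because the $O_i$ are
orthogonal. Choose $\eta$ small and apply Lemma 2. $\square$

\medskip
\emph{Proof of the Theorem.} In (a), necessity is (\ref{cone}). For
sufficiency we show that $W(\cdot,\cdot)$ is constant near $(T,x)$ for almost
every $x$.

Each $W(t,x)$ is spanned by the data at finitely many points of a fixed
countable dense set. Thus only countably many subspaces $V$ occur. It also
follows that $W(t',x')\supseteq W(t,x)$ for $(t',x')$ near $(t,x)$. Let
$d_V(x)$ be the distance from $x$ to the set where $\psi_0\notin V$ or
$w_0\notin V$, with $d_V=\infty$ if that set is empty. Then
$W(t,x)\subseteq V$ exactly when $d_V(x)\ge t$. The level set $\{d_V=T\}$ has
measure zero, because $|\nabla d_V|=1$ almost everywhere on
$\{0<d_V<\infty\}$. So for almost every $x$ the subspace $V=W(T,x)$ satisfies
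$d_V(x)>T$. This gives the reverse inclusion near $(T,x)$.

By Vitali's covering theorem, finitely many disjoint closed discs $S_i$ cover
all of $\T$ except a set of arbitrarily small measure, with $W(t,x)=V_i$ on
$[T_1,T]\times S_i$ for some $T_1<T$. For a target $\psi^*$ as in (a), the
difference $\psi^*-\psi^{\rm f}(T)$ is $V_i$-valued on $S_i$. It can
therefore be approximated in $L^2$ by $h(T)$, with $h$ as in Lemma 4. That
lemma proves (a).

For (b), apply Lemma 4 on $[T_1',T]\times\T$, where $T_0<T_1'<T_1$. Choose
$h$ close to $\psi^*-\psi^{\rm f}$ in $C([T_1,T];L^2)$. If instead $T_1<T_0$,
there are $t>T_1$ and $x$ with $W(t,x)\ne W$. By (\ref{cone}), $\psi(T_1)$
lies in this proper subspace on the disc of radius $t-T_1$ about $x$, so
(b) fails.

For (c), the stated conditions are necessary, since
$w=e^{-mt}w_0+\nabla\cdot P$ and $P$ is an integral of $\nabla\psi$.
Conversely, apply Lemma 4 on $[T_1,T]\times\T$ with $T_0<T_1<T$. The smooth
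$W$-valued functions $h(T)$ and $\bar h=\int_0^Te^{-m(T-s)}h(s)\,ds$ can be
prescribed independently. The pair $(\psi(T),w(T))$ then approximates its
value for $g=0$ plus $(h(T),\Delta\bar h)$. Such functions $\Delta\bar h$ are
dense among the elements of $H^{-1}(\T;W)$ with zero mean. $\square$

\medskip
The approximation in the Theorem is in mean square, and amplification
necessarily passes through peaks. For $k>1$ and $w_0=0$, equation
(\ref{imag}) gives
\[
\frac12\frac{d}{dt}\big(\|\psi\|^2+\|P\|^2\big)
=\int(g-k)|\psi|^2\,dx-m\|P\|^2,
\]
and the right side is nonpositive as long as $|\psi|\le r_*$ everywhere.

The proof uses the poles of $\tanh$ and gives no practical bound on the
amplitude or frequency of the input. It is therefore a statement about
equation (\ref{model}), not about real brains. Within that equation it gives
an exact form to the suggestion in [3] that the shape of the excitation
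matters. Curved surfaces and inputs of limited bandwidth remain to be studied.

\bigskip

\textbf{References}

\bigskip

[1] E. A. Novikov, Towards modeling of consciousness, arXiv:nlin/0309043
(2003)

[2] E. A. Novikov, Quaternion dynamics of the brain, arXiv:nlin/0311047
(2003)

[3] E. A. Novikov, Manipulating consciousness, arXiv:nlin/0403054 (2004)

[4] E. A. Novikov, Imaginary fields, arXiv:nlin/0502028 (2005)

[5] C. Tamekue, D. Prandi, and Y. Chitour, A mathematical model of the visual
MacKay effect, arXiv:2311.07338 (2023)

[6] C. Tamekue and S. Ching, Control of neural field equations with
step-function inputs, arXiv:2510.22022 (2025)

[7] K. Beauchard, T. Perrin, and E. Pozzoli, Approximate controllability of a
bilinear wave equation and minimum time, arXiv:2601.19544 (2026)

[8] J.-L. Joly, G. M\'etivier, and J. Rauch, Coherent and focusing
multidimensional nonlinear geometric optics, Ann. Sci. \'Ecole Norm. Sup. (4),
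\textbf{28}(1), 51 (1995)

[9] M. V. Berry, Regular and irregular semiclassical wavefunctions,
J. Phys. A, \textbf{10}, 2083 (1977)

[10] G. Zames and N. A. Shneydor, Dither in nonlinear systems, IEEE Trans.
Automat. Control, \textbf{21}, 660 (1976)

[11] A. Gelb and W. E. Vander Velde, \emph{Multiple-Input Describing
Functions and Nonlinear System Design}, McGraw-Hill (1968), Chapter 7

[12] J.-M. Coron, \emph{Control and Nonlinearity}, Amer. Math. Soc. (2007)

\end{document}
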